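\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\bh}{\mathbf h}
\newcommand{\bg}{\mathbf g}
\newcommand{\eps}{\varepsilon}

\title{Optimal posterior contraction under arbitrarily dependent errors
in non-linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
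\maketitle

\begin{abstract}
We study Gaussian process priors in non-linear inverse problems in which the
solution of an evolution equation is measured at random locations, with errors
of covariance $\Gamma_N$. Suppose the errors have bounded variances and the
spatial mean of the solution is known. We prove that the posterior contracts at
the i.i.d.\ rate for every regular forward map if and only if
$\tr\Gamma_N^{-1}=O(N)$. No decay of correlations is needed. If this condition
fails, the posterior can be inconsistent, but adding a multiple of the identity
to $\Gamma_N$ in the likelihood restores the i.i.d.\ rate for every covariance.
For Lipschitz solutions and a class of strongly correlated errors we show that
$\tr\Gamma_N^{-1}$ replaces the sample size, which gives rates faster than the
i.i.d.\ rate. As applications we obtain the minimax rates for the diffusivity in
a reaction-diffusion equation, and for the initial condition in the 2D
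Navier--Stokes equations with unknown viscosity.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\textbf{Bayesian inference for evolution equations.}
Let $\Omega=\T^d$, $Q=[0,1]\times\Omega$ and $V=\R^{d_V}$. Let $\G$ send a
parameter $\theta\in\Theta$ to a function $\G(\theta):Q\to V$, typically the
solution of a non-linear PDE. We adopt the sampling scheme of Jambhale \cite{J},
in which $n$ sensors report at $T$ times:
\begin{equation}\label{eq:model}
 Y_{ij}=\G(\theta)(t_i,X_{ij})+\epsilon_{ij},\qquad t_i=\frac{2i-1}{2T},
 \qquad 1\le i\le T,\quad 1\le j\le n .
\end{equation}
The $N=nT$ locations $X_{ij}$ are i.i.d.\ uniform on $\Omega$ and independent of
the error vector $\epsilon\in V^N$. The basic case is
$\epsilon\sim N(0,\Gamma_N)$. Following \cite{S}, one updates a Gaussian prior
for $\theta$ with the data $D_N=(Y,X)$. The question is how fast the posterior
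approaches the parameter $\theta_0$ that generated the data.

For i.i.d.\ errors there is a general answer \cite{MNP,N}. If $\theta$ is an
$\alpha$-smooth function of $\ell$ variables and $\G$ smooths by $\kappa$
derivatives, then $\G(\theta)$ is recovered at the rate
\[
 \eps_N=N^{-(\alpha+\kappa)/(2\alpha+2\kappa+\ell)} .
\]
See \cite{NT,KN} for the Navier--Stokes equations, and \cite{SS} for independent
heteroscedastic errors and surrogate likelihoods.

\medskip\noindent
\textbf{The dependence structure.}
The closest result for dependent errors is Theorem 1.14 of \cite{J}. It gives the
rate $\delta_N=N^{-a/(2a+d+2)}\gtrsim\eps_N$, where $a\ge(d+1)\vee6$ is the
parabolic Sobolev regularity of $\G(\theta)$. It assumes independent sensors,
polynomial upper and lower bounds on $n$ and $T$, and $\|\Gamma_N\|=O(1)$. It
also assumes either that $\Gamma_N^{-1}$ has bounded absolute row sums, or that
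the spatial mean of $\G(\theta)$ is known and $\tr\Gamma_N^{-2}=O(N)$.
Remark 1.2 of \cite{J} outlines, without a proof, how linearising $\G$ at a
preliminary estimator should then lead to the rate $\eps_N$.

The bound on $\|\Gamma_N\|$ excludes non-summable positive correlations, a random
calibration offset for each sensor, and errors that sample a fixed
continuous-time process ever more finely. Yet in direct regression with random
design it is known that long memory only harms estimation of the mean of the
regression function \cite{E,Y,KR}. Yang \cite{Y} proved this at the level of
minimax rates, and the trace of the precision matrix appears in his lower
bounds. One may therefore ask whether the posterior attains $\eps_N$ for
\emph{every} covariance with bounded variances, apart from the spatial mean.
We show that it does not, identify the exact condition under which it does, and
show that a simple modification of the likelihood works for every covariance.

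\medskip\noindent
\textbf{Two inverse problems.}
We return to both examples of \cite{J}: the diffusivity $D$ in a heterogeneous
reaction-diffusion equation, and the viscosity $\nu$ and initial condition
$\varphi$ in the 2D Navier--Stokes equations. There the trajectory is recovered
at the rate $N^{-(\alpha+1)/(2\alpha+4+d)}$, and the parameter at a fractional
power of that rate. We obtain
\[
 m^{-(\alpha+1)/(2\alpha+2+d)}\quad\text{for the trajectory},\qquad
 m^{-\alpha/(2\alpha+2+d)}\quad\text{for $D$ or $\varphi$ in $L^2$},
\]
where $m\asymp\tr\Gamma_N^{-1}$, and we prove matching lower bounds. For $D$ in
dimension $d\ge2$ we use a stronger identifiability condition than \cite{J}.

\subsection{Notation}\label{sec:notation}

The set $\Theta$ is a linear subspace of $L^2(\mathcal Z,\R^{d'})$, where
$\mathcal Z$ is $\T^\ell$ or a smooth bounded domain in $\R^\ell$. We write
$\|\cdot\|_{-\kappa}$ for the norm of $(H^\kappa(\mathcal Z))^*$, and $B_E(M)$
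for the closed ball of radius $M$ in a normed space $E$. For $h:Q\to V$ put
$\bar h(t)=\int_\Omega h(t,x)\,dx$, $h^\circ=h-\bar h$, and
\[
 \|h\|_T^2=\frac1T\sum_{i=1}^T\|h(t_i)\|_{L^2}^2,\qquad
 \|h\|_{T,\infty}=\max_i\sup_x|h(t_i,x)|,\qquad
 \bh=(h(t_i,X_{ij}))_{ij}\in V^N .
\]
We write $h_\theta=\G(\theta)-\G(\theta_0)$, and say that $\G$ has \emph{known
means} if $\bar h_\theta=0$ for all $\theta$.

For a positive semi-definite matrix $\Xi$ on $V^N$, let
$|y|_\Xi^2=\langle y,\Xi y\rangle$, and let $\Xi_{[ij]}$ be the $d_V\times d_V$
diagonal block belonging to observation $(i,j)$. Since the locations are
independent,
\begin{equation}\label{eq:split}
 \|h\|_\Xi^2:=\E|\bh|_\Xi^2=\|\bar h\|_\Xi^2
 +\sum_{i,j}\int_\Omega\langle h^\circ(t_i,x),\Xi_{[ij]}h^\circ(t_i,x)\rangle\,dx .
\end{equation}
Thus the off-diagonal blocks of $\Xi$ act only on the spatial mean.

Throughout, $\Gamma=\Gamma_N$ is positive definite, $P=\Gamma^{-1}$, and
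\begin{equation}\label{eq:subg}
 \E e^{\langle y,\epsilon\rangle}\le e^{|y|_\Gamma^2/2}\qquad\text{for all }y\in V^N .
\end{equation}
This holds if $\epsilon\sim N(0,\Gamma^0)$ with $\Gamma^0\preceq\Gamma$. Sensors
need not be independent. The posterior for a prior $\Pi$ is
\begin{equation}\label{eq:post}
 d\Pi(\theta|D_N)\propto
 \exp\Big(-\tfrac12\big|Y-(\G(\theta)(t_i,X_{ij}))_{ij}\big|_P^2\Big)\,d\Pi(\theta),
\end{equation}
which is the exact posterior when $\epsilon\sim N(0,\Gamma)$. We assume that
$\G(\theta)(t,x)$ is jointly measurable. Limits are taken as $N\to\infty$, with
$n$ and $T$ depending on $N$ in any way unless we say otherwise.

\subsection{Main results}

Our hypotheses on the prior and the forward map are those of the i.i.d.\ theory
\cite{N}, in the form of Conditions 1.8 and 1.9 in \cite{J}.

\begin{condition}[Prior]\label{con:prior}
$\Pi'$ is a centred Gaussian measure carried by a separable normed subspace $\RR$
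of $\Theta$. Its RKHS $\HH$ embeds continuously in $H^\alpha(\mathcal Z)$, and in
$H^\alpha_c(\mathcal Z)$ if $\kappa\ge1/2$. Moreover $\alpha>0$, $\kappa\ge0$,
$s:=\alpha+\kappa>\ell/2$, and $\theta_0\in\HH\cap\RR$.
\end{condition}

\begin{condition}[Forward regularity]\label{con:forward}
For each $M$ there are $U,L$ such that, for all $N$ and
$\theta,\vartheta\in B_\RR(M)$,
\[
 \|\G(\theta)\|_{T,\infty}\le U,\qquad
 \max_i\|\G(\theta)(t_i)-\G(\vartheta)(t_i)\|_{L^2}\le L\|\theta-\vartheta\|_{-\kappa}.
\]
\end{condition}

For real $m\ge1$ define
\[
 \eps_m=m^{-s/(2s+\ell)},\qquad k_m=m\eps_m^2,\qquad
 \Pi_m=\text{law of }\theta'/\sqrt{k_m},\quad\theta'\sim\Pi' .
\]
The prior of \cite{N,J} is $\Pi_N$. Given $m=m_N\to\infty$ and sets
$\mathcal A_N(C)$ that increase with $C$, we say that the posterior
\emph{concentrates} on $\mathcal A_N(C)$ if for all $b,\eta>0$ there is a $C$ with
\begin{equation}\label{eq:conc}
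 \limsup_{N\to\infty}\Prob_{\theta_0}
 \big(\Pi_m(\mathcal A_N(C)^c\,|\,D_N)>e^{-bk_m}\big)\le\eta .
\end{equation}
It concentrates \emph{strongly} if $\eta=0$ is allowed, as in \cite{J}.

We turn to the errors. The first condition says nothing about correlations.

\begin{condition}\label{con:var}
For some $\sigma<\infty$, $\Gamma_{[ij]}\preceq\sigma^2I$ for all $N,i,j$.
\end{condition}

\begin{condition}\label{con:prec}
There is a $C_0$ such that, for all $N$:
\begin{enumerate}[label=(\alph*),nosep]
\item $\tr\Gamma^{-1}\le C_0N$;
\item $\|a\|_P^2\le C_0N\max_i|a(t_i)|^2$ for all functions $a:[0,1]\to V$ of time alone.
\end{enumerate}
\end{condition}

Both parts hold if $\|\Gamma^{-1}\|\le C_0/d_V$. Let $v_N\le\|\Gamma\|$ be the
supremum of $|y|_\Gamma^2$ over unit vectors $y=(y_{ij})$ that do not depend on $j$.

\begin{theorem}[The i.i.d.\ rate]\label{thm:main}
Assume Conditions \ref{con:prior}, \ref{con:forward}, \ref{con:var} and
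\ref{con:prec}(a). Assume also that $\G$ has known means or that Condition
\ref{con:prec}(b) holds. Then the posterior for $\Pi_N$ concentrates on
\[
 \Big\{\theta\in B_\RR(C):\ \|h_\theta^\circ\|_T
 +\frac{\|\bar h_\theta\|_T}{\sqrt{1+v_N}}\le C\eps_N\Big\}.
\]
It does so strongly if $\|\Gamma^{-1}\|=O(1)$, or if $\G$ has known means and
$\tr\Gamma^{-2}=O(N)$.
\end{theorem}

The mean has to be treated separately. If $V=\R$ and $\epsilon$ is Gaussian with
$\Gamma=I+\mathbf1\mathbf1^\top$, then the data laws for two regression functions
differing by $1$ have Kullback--Leibler divergence below $1/2$ for all $N$.

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=(\roman*)]
\item Assume Conditions \ref{con:prior} and \ref{con:forward}. Let
$\epsilon\sim N(0,\Gamma^0)$, where $\Gamma^0$ is \emph{any} covariance matrix,
possibly singular, whose diagonal is bounded uniformly in $N$. Fix $\tau>0$ and
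use $\Gamma=\Gamma^0+\tau I$ in \eqref{eq:post}. Then the conclusion of Theorem
\ref{thm:main} holds strongly.
\item In Theorem \ref{thm:main}, suppose that $\G$ has known means or $v_N=O(1)$.
Suppose that, for some integer $r\ge1$, $\G$ maps balls of $\RR$ to bounded sets
of $H^r([0,1],L^2)$ and $T^{-r}\lesssim\eps_N$. Then the posterior concentrates
on $\{\theta\in B_\RR(C):\|h_\theta\|_{L^2(Q)}\le C\eps_N\}$.
\item Under the hypotheses of Theorem 1.14 in \cite{J}, both of its conclusions
hold with $\eps_N$ in place of $\delta_N$.
\end{enumerate}
\end{corollary}

The next two results show that neither Condition \ref{con:prec} nor the rate can
be improved. In both, $V=\R$, $\mathcal Z=\T^\ell$, $(e_r)_{r\ge1}$ is the real
trigonometric basis ordered by frequency, $\alpha>\ell/2$, $\RR=L^2$, and $\Pi'$
is the law of $\sum_rr^{-\alpha/\ell}z_re_r$ with $z_r$ i.i.d.\ $N(0,1)$.

\begin{theorem}[Necessity]\label{thm:nec}
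Let $\epsilon\sim N(0,\Gamma_N)$, $\kappa=0$ and $\theta_0=0$. If either part of
Condition \ref{con:prec} fails, then there is a forward map, independent of $N$
and satisfying Condition \ref{con:forward}, such that
\[
 \limsup_{N\to\infty}\Prob_{\theta_0}
 \Big(\Pi_N\big(\|h_\theta\|_T\le\tfrac12\,\big|\,D_N\big)\le e^{-k_N}\Big)\ge\frac1{12}.
\]
If part (a) fails, every $\G(\theta)$ can be taken smooth, constant in time and
of mean zero.
\end{theorem}

So for the exact posterior, under Condition \ref{con:var}, the following are
equivalent: $\tr\Gamma_N^{-1}=O(N)$; contraction at the rate $\eps_N$ for all
priors and forward maps as above with known means; and mere consistency for all
of them. If in addition $v_N=O(1)$, the same equivalence holds for general
forward maps, with Condition \ref{con:prec} in place of the trace bound.

\begin{theorem}[Optimality for every error law]\label{thm:low}
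For each $\kappa\ge0$ there are $c>0$ and a forward map with known means,
constant in time and satisfying Condition \ref{con:forward}, with the following
property. For all $N$, all error laws (even $\epsilon=0$) and all estimators
$\hat u$,
\[
 \sup_{\|\theta\|_\HH\le1}\Prob_\theta\big(\|\hat u-\G(\theta)\|_{L^2(\Omega)}\ge c\eps_N\big)\ge1/16 .
\]
\end{theorem}

The regression functions in Theorem \ref{thm:low} are discontinuous. For
Lipschitz ones, dependence can be exploited by rescaling the prior.

\begin{condition}[Effective sample size]\label{con:eff}
Let $m=m_N\to\infty$ and $W=(\Gamma+\eps_m^{4/(d+3)}I)^{-1}$. There are $c_0,C_0>0$
such that, for all $N$ and $i$,
\[
 c_0\frac mT\,I\preceq\sum_jW_{[ij]}\preceq\sum_jP_{[ij]}\preceq C_0\frac mT\,I .
\]
Either $\G$ has known means, or $\|a\|_P^2\le C_0m\|a\|_T^2$ for all functions $a$
of time alone.
\end{condition}

This forces $m\asymp\tr\Gamma^{-1}$. Examples are given in \S\ref{sec:verify}.

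\begin{theorem}[Faster rates]\label{thm:eff}
Assume Conditions \ref{con:prior} and \ref{con:eff}. Suppose that for each $M$
there is an $L$ such that, for all $N$ and $\theta,\vartheta\in B_\RR(M)$, the
function $\G(\theta)$ is $L$-Lipschitz on $Q$ and
$\|\G(\theta)-\G(\vartheta)\|_T\le L\|\theta-\vartheta\|_{-\kappa}$. Then the
posterior for $\Pi_m$ concentrates on
$\{\theta\in B_\RR(C):\|h^\circ_\theta\|_T\le C\eps_m\}$.
\end{theorem}

Proposition \ref{prop:fano} gives the matching lower bound for stable forward maps.

\subsection{Summary of the contributions}

All upper bounds follow from Theorem \ref{thm:general}. Its proof uses the
testing scheme of \cite{GV}, with local likelihood ratio tests in the spirit of
\cite{B} and the prior estimates of \cite{N}. We build the tests from
$(\Gamma+\tau I)^{-1}$ instead of $\Gamma^{-1}$. This matrix has bounded norm and
diagonal bounded below, whatever the correlations. Talagrand's inequality
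\cite{Tal} then controls the random design one alternative at a time. No
preliminary estimator, chaining or linearisation is involved.

For the applications we prove two-sided Lipschitz estimates in $H^{-1}$ from
finitely many observation times. For Navier--Stokes they extend the
continuous-time, known-viscosity estimate of Konen and Nickl \cite{KN}, whose
energy argument we use. For the diffusivity we use several gradients that span
$\R^d$, as in elliptic problems with internal data \cite{BU}. The passage to $L^2$
through the prior's regularisation sets follows the idea of \cite{KS}.

Two questions are left open. We do not find the optimal rate for an unknown mean
when $v_N\to\infty$. Nor do we find it for smooth solutions when the errors are
too close to degenerate for Condition \ref{con:eff}; there we only have Corollary
\ref{cor:main}(i). Note also that all our results rely on the locations being
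drawn afresh at each time, as in \eqref{eq:model}.

\section{Contraction Rate Result}\label{sec:theory}

\subsection{Verifying the conditions on the covariance}\label{sec:verify}

By the Schur complement formula, every positive definite $\Xi$ satisfies
\begin{equation}\label{eq:schur}
 (\Xi^{-1})_{[ij]}\succeq(\Xi_{[ij]})^{-1}.
\end{equation}
For Gaussian errors, $(P_{[ij]})^{-1}$ is the conditional covariance of
$\epsilon_{ij}$ given all other errors. By \eqref{eq:schur}, Condition
\ref{con:var} gives $\tr\Gamma^{-1}\ge d_VN/\sigma^2$, the value for i.i.d.\
errors of variance $\sigma^2$. It also shows that Condition \ref{con:eff} holds
with $m=N$ under Condition \ref{con:var} if $\|\Gamma^{-1}\|=O(1)$, or if $\G$ has
known means and the blocks $P_{[ij]}$ are bounded. This includes the matrices of
Corollary \ref{cor:main}(i).

\medskip\noindent
\textbf{Stationary errors.} Let $V=\R$ and $T\to\infty$. Let the sensors carry
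independent copies of a stationary Gaussian sequence with spectral density
$\mathsf f$. By Kolmogorov's interpolation formula \cite{Roz}, the variance of one
term given all the others is $4\pi^2/\int_{-\pi}^\pi\mathsf f^{-1}$. Hence
$P_{[ij]}$ is at most $(4\pi^2)^{-1}\int\mathsf f^{-1}\in(0,\infty]$, and tends to
this value as $\min(i,T-i)\to\infty$. Therefore
\[
 \tr\Gamma_N^{-1}=O(N)\iff\int_{-\pi}^\pi\frac{d\omega}{\mathsf f(\omega)}<\infty .
\]
Long memory, such as fractional Gaussian noise with Hurst index above $1/2$, is
thus harmless. In contrast, differenced white noise has $\|\Gamma_N\|=O(1)$ and is
$1$-dependent, but falls under Theorem \ref{thm:nec}.

\medskip\noindent
\textbf{Ornstein--Uhlenbeck errors.} Let each coordinate of each sensor carry an
independent process with covariance $e^{-|t-t'|}$. With $\rho=e^{-1/T}$, the
precision matrix of each such process is tridiagonal. Its diagonal entries are at
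least $(1-\rho^2)^{-1}$ and its norm is at most $4(1-\rho^2)^{-1}\asymp T$. Since
$(\Gamma+\tau I)^{-1}\succeq P/(1+\tau\|P\|)$, Condition \ref{con:eff} holds with
$m=NT$ as long as $T\lesssim\eps_m^{-4/(d+3)}$. The rate is then $\eps_{NT}$.

\subsection{A general theorem}

Write $k=k_m$, $\eps=\eps_m=k^{-s/\ell}$ and $\Pi=\Pi_m$. For
$\kappa'\in\{0,\kappa\}$ define the regularisation sets
\[
 \Theta^{\kappa'}(M)=\big\{\theta\in B_\RR(M):\ \theta=\theta_1+\theta_2,\
 \|\theta_1\|_{-\kappa'}\le k^{-(\alpha+\kappa')/\ell},\ \|\theta_2\|_\HH\le M\big\}.
\]

\begin{theorem}\label{thm:general}
Assume Condition \ref{con:prior}. Let $m=m_N\to\infty$, $\tau=\tau_N>0$,
$W=(\Gamma+\tau I)^{-1}$ and $0\le\gamma<1$. Suppose that for each $M$ there are
$L,U$ such that, for all $N$ and $\theta,\vartheta\in B_\RR(M)$, the function
$h=\G(\theta)-\G(\vartheta)$ satisfies
\begin{align}
 \|h\|_P&\le L\sqrt m\,\|\theta-\vartheta\|_{-\kappa},\tag{A}\label{A}\\
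 \|h^\circ\|_{T,\infty}&\le U\sqrt\tau\,\big(1+\|h\|_W/\sqrt k\big)^\gamma.\tag{B}\label{B}
\end{align}
Then the posterior concentrates on
$\{\theta\in\Theta^\kappa(C):\|h_\theta\|_W\le C\sqrt k\}$, and also on
$\Theta^0(C)$ if $\alpha>\ell/2$.

It does so strongly if $P=P'+P''$ with $P',P''\succeq0$, where $\|P'\|=o(k/\tau)$
and \eqref{A} holds for $P''$ with $L=o(1)$ for each $M$.
\end{theorem}

The constants depend on $\theta_0$ only through a bound on
$\|\theta_0\|_\HH+\|\theta_0\|_\RR$. We will use that $W\preceq P$,
$\|W\|\le1/\tau$ and $W\Gamma W\preceq W$. The posterior density with respect to
$\Pi$ is proportional to
\[
 \Lambda_\theta=\exp\big(\langle\epsilon,P\bh_\theta\rangle-\tfrac12|\bh_\theta|_P^2\big),
\]
and \eqref{eq:subg} gives $\E[\Lambda_\theta|X]\le1$. All expectations in this
section are taken under $\theta_0$.

\subsection{Construction of tests}

\begin{lemma}\label{lem:design}
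Let $\Xi\succeq0$, let $h$ be deterministic, and put
$\varsigma=\|\Xi\|^{1/2}\|h^\circ\|_{T,\infty}$. For $u\ge1$,
\[
 \Prob\big(\big||\bh|_\Xi-\|h\|_\Xi\big|>12\varsigma u\big)\le4e^{-u^2},
 \qquad \E\big(|\bh|_\Xi-\|h\|_\Xi\big)^2\le256\varsigma^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\varsigma>0$. Regard $Z=|\bh|_\Xi$ as a function of the design
$x\in\Omega^N$. Choose a unit vector $y=y(x)$ with
$Z(x)=\langle\Xi^{1/2}y,\bh(x)\rangle$, and put
$w_{ij}(x)=|(\Xi^{1/2}y)_{ij}|/\|\Xi\|^{1/2}$. Then $|w(x)|\le1$, and for any $x'$,
\[
 Z(x)-Z(x')\le\langle\Xi^{1/2}y,\bh(x)-\bh(x')\rangle
 \le2\varsigma\sum_{i,j}w_{ij}(x)1\{x_{ij}\ne x'_{ij}\}.
\]
Talagrand's inequality \cite[Theorem 4.1.1]{Tal} states that, on a product space,
$\Prob(\mathcal A)\Prob(d_c(\cdot,\mathcal A)\ge u)\le e^{-u^2/4}$, where
$d_c(x,\mathcal A)=\sup_{|w|\le1}\inf_{x'\in\mathcal A}\sum w_{ij}1\{x_{ij}\ne x'_{ij}\}$.
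It follows that $\Prob(Z\le z)\Prob(Z\ge z+u)\le e^{-u^2/(16\varsigma^2)}$ for all
$z$ and $u>0$. A median $\mu$ of $Z$ therefore satisfies
$\Prob(|Z-\mu|\ge u)\le4e^{-u^2/(16\varsigma^2)}$. Integrating gives
$\E(Z-\mu)^2\le64\varsigma^2$. As $\|h\|_\Xi^2=\E Z^2$, we get
$|\|h\|_\Xi-\mu|\le8\varsigma$, and both claims follow.
\end{proof}

\begin{proposition}[Existence of tests]\label{prop:tests}
In the setting of Theorem \ref{thm:general}, let $K\ge1$ and
$M\ge\|\theta_0\|_\RR$. There are $R$ and tests $\phi=\phi(D_N)\in\{0,1\}$ such
that, with $\mathcal F=\{\theta\in\Theta^\kappa(M):\|h_\theta\|_W>R\sqrt k\}$,
\[
 \E\phi\le5e^{-Kk},\qquad\sup_{\theta\in\mathcal F}\E[(1-\phi)\Lambda_\theta]\le9e^{-Kk}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:prior}, $\mathcal F$ has a $4\eps$-net $(\theta_r)\subset\mathcal F$
for $\|\cdot\|_{-\kappa}$ with at most $e^{C_1k}$ points, where $C_1$ does not
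depend on $R$. Put $K'=K+C_1$ and $h_r=h_{\theta_r}$. Define
\[
 \phi_r=1\big\{\langle\epsilon,W\bh_r\rangle\ge\tfrac12|\bh_r|_W^2\big\},
 \qquad\phi=\max_r\phi_r,
\]
where $\epsilon$ is computed from the data as $Y-(\G(\theta_0)(t_i,X_{ij}))_{ij}$.

\emph{The design.} Let $\rho=\|h_r\|_W/\sqrt k>R$. By \eqref{B} and Lemma
\ref{lem:design}, outside an event of probability $4e^{-K'k}$,
\begin{equation}\label{eq:far}
 |\bh_r|_W\ge\big(\rho-12\sqrt{K'}\,U(1+\rho)^\gamma\big)\sqrt k\ge R\sqrt k/2 .
\end{equation}
The last step holds for $R$ large, because $\gamma<1$. Now fix
$\theta\in\mathcal F$, choose $\theta_r$ within $4\eps$ of it, and let
$g=h_\theta-h_r$. By \eqref{A}, $\|g\|_W\le4L\sqrt k$. By \eqref{B} and Lemma
\ref{lem:design}, outside an event of probability $4e^{-K'k}$,
\begin{equation}\label{eq:near}
 |\bg|_W\le\big(4L+12\sqrt{K'}\,U(1+4L)\big)\sqrt k\le R\sqrt k/8 ,
\end{equation}
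again for $R$ large. This event depends on $\theta$, which does no harm since we
treat one $\theta$ at a time. We also take $R^2\ge128K'$.

\emph{Errors of the first kind.} By \eqref{eq:subg}, $W\Gamma W\preceq W$ and
Chernoff's bound, $\E[\phi_r|X]\le\exp(-|\bh_r|_W^2/8)$. With \eqref{eq:far}, this
gives $\E\phi\le e^{C_1k}(e^{-R^2k/32}+4e^{-K'k})\le5e^{-Kk}$.

\emph{Errors of the second kind.} For $\lambda>0$ we have
$1-\phi\le\exp(\frac\lambda2|\bh_r|_W^2-\lambda\langle\epsilon,W\bh_r\rangle)$.
Apply \eqref{eq:subg} with $y=P\bh_\theta-\lambda W\bh_r$, for which
\[
 |y|_\Gamma^2\le|\bh_\theta|_P^2-2\lambda\langle\bh_\theta,W\bh_r\rangle+\lambda^2|\bh_r|_W^2 .
\]
The terms in $P$ cancel, and we obtain
\[
 \E[(1-\phi)\Lambda_\theta|X]\le
 \exp\Big(-\lambda\langle\bh_\theta,W\bh_r\rangle+\frac{\lambda+\lambda^2}2|\bh_r|_W^2\Big).
\]
When \eqref{eq:far} and \eqref{eq:near} hold,
$\langle\bh_\theta,W\bh_r\rangle\ge\frac34|\bh_r|_W^2$. Taking $\lambda=1/4$ then
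bounds the right side by $\exp(-|\bh_r|_W^2/32)\le e^{-R^2k/128}$. For the other
designs, which have probability at most $8e^{-K'k}$, we use
$\E[\Lambda_\theta|X]\le1$.
\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:prior}, the set
$\mathcal B=\{\theta\in B_\RR(M_0):\|\theta-\theta_0\|_{-\kappa}\le\eps\}$ has
prior mass at least $e^{-A_0k}$. By \eqref{A}, $\|h_\theta\|_P^2\le L_0^2k$ on
$\mathcal B$ for some $L_0$. Let $\Pi_{\mathcal B}$ be $\Pi$ conditioned on
$\mathcal B$, and put
\[
 S=\int|\bh_\theta|_P^2\,d\Pi_{\mathcal B},\qquad\bg=\int\bh_\theta\,d\Pi_{\mathcal B}.
\]
Then $|\bg|_P^2\le S$. By Jensen's inequality,
$\log\int\Lambda_\theta\,d\Pi\ge-A_0k+\langle\epsilon,P\bg\rangle-S/2$. Given $X$,
\eqref{eq:subg} shows that $\langle\epsilon,P\bg\rangle\ge-S/2-k$ with probability
at least $1-e^{-k}$. By Markov's inequality, $S\le L_0^2k/\eta$ with probability at
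least $1-\eta$. So, with $A_1=A_0+1+L_0^2/\eta$,
\begin{equation}\label{eq:evidence}
 \Prob\Big(\int\Lambda_\theta\,d\Pi<e^{-A_1k}\Big)\le\eta+o(1).
\end{equation}
Under the additional hypothesis we use instead
\[
 S\le2L_0^2k+2\int\big(|\bh_\theta|_{P'}-\|h_\theta\|_{P'}\big)^2d\Pi_{\mathcal B}
 +\int|\bh_\theta|_{P''}^2\,d\Pi_{\mathcal B}.
\]
By \eqref{B}, $\|h_\theta^\circ\|_{T,\infty}^2\lesssim\tau$ on $\mathcal B$. The first
integral thus has expectation $O(\tau\|P'\|)=o(k)$ by Lemma \ref{lem:design}, and
the second has expectation $o(k)$ by assumption. Hence \eqref{eq:evidence} holds
with $\eta=0$ and $A_1=A_0+2+2L_0^2$.

Let $K=A_1+b+1$. By Lemma \ref{lem:prior}, there is an $M\ge\|\theta_0\|_\RR$ such
that $\Pi(\mathcal E)\le2e^{-Kk}$. Here $\mathcal E$ is the complement of
$\Theta^\kappa(M)$, or of $\Theta^\kappa(M)\cap\Theta^0(M)$ if $\alpha>\ell/2$. With
$\phi$ and $\mathcal F$ from Proposition \ref{prop:tests}, Fubini's theorem gives
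\[
 \E\Big[(1-\phi)\int_{\mathcal E\cup\mathcal F}\Lambda_\theta\,d\Pi\Big]\le11e^{-Kk}.
\]
Therefore $\int_{\mathcal E\cup\mathcal F}\Lambda_\theta\,d\Pi\le e^{-(A_1+b)k}$
outside an event of probability $5e^{-Kk}+11e^{-k}=o(1)$. Together with
\eqref{eq:evidence}, this proves \eqref{eq:conc} with $C=M\vee R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $m=N$, $\tau=1$ and $\gamma=0$. By
\eqref{eq:split},
\[
 \|h\|_P^2\le\|\bar h\|_P^2+(\tr P)\max_i\|h(t_i)\|_{L^2}^2 ,
\]
which gives \eqref{A}. The uniform bound in Condition \ref{con:forward} gives
\eqref{B}. By \eqref{eq:schur}, $W_{[ij]}\succeq(1+\sigma^2)^{-1}I$. If $y_{ij}$ does
not depend on $j$, then
$|y|^4\le|y|_W^2\,|y|_{\Gamma+I}^2\le(1+v_N)|y|^2|y|_W^2$. So \eqref{eq:split} yields
\[
 \|h\|_W^2\ge\frac{N\|\bar h\|_T^2}{1+v_N}+\frac{N\|h^\circ\|_T^2}{1+\sigma^2},
\]
and the first claim follows because $k=N\eps_N^2$.

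If $\|P\|=O(1)$, take $P'=P$. If $\tr P^2=O(N)$, let $P'$ and $P''$ be the spectral
parts of $P$ with eigenvalues $\le\sqrt k$ and $>\sqrt k$. Then
$\tr P''\le k^{-1/2}\tr P^2=o(N)$. For known means, \eqref{eq:split} now gives
\eqref{A} for $P''$ with $L=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In (i), \eqref{eq:subg} and Condition \ref{con:var} hold, and
$\|\Gamma^{-1}\|\le1/\tau$. Part (ii) follows from Lemma \ref{lem:sampling}, and the
concentration is strong whenever it is strong in Theorem \ref{thm:main}.

For (iii), $\eps_N\lesssim\delta_N$ means $s/\ell\ge a/(d+2)>1/2$. The bound
$\|\Gamma\|=O(1)$ gives Condition \ref{con:var} and $v_N=O(1)$. Bounded absolute row
sums give $\|P\|=O(1)$. In the other case the means are known and
$\tr P\le(d_VN\tr P^2)^{1/2}=O(N)$. So Theorem \ref{thm:main} holds strongly.
Condition 1.10 of \cite{J} bounds $\G$ in $H^3([0,1],L^2)$ on balls of $\RR$, and
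$T^{-3}\lesssim\delta_N^3\le N^{-1/2}\le\eps_N$ since $a\ge d+1$. Part (ii) gives
the first conclusion. The second follows from it and the stability estimate
assumed in \cite{J}, since $\|\theta\|_\RR\le C$ on our sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Take $\gamma=2/(d+3)$ and $\tau=\eps^{2\gamma}$. By \eqref{eq:split} and Condition
\ref{con:eff},
\begin{equation}\label{eq:twosided}
 c_0m\|h^\circ\|_T^2\le\|h\|_W^2\le\|h\|_P^2\le C_0m\|h\|_T^2 .
\end{equation}
This gives \eqref{A}. The function $h^\circ$ is $4L$-Lipschitz with spatial mean
zero, so $z=\|h^\circ\|_{T,\infty}$ is bounded. Near a point where this maximum is
attained, $|h^\circ|\ge z/2$ on a ball of volume $\gtrsim z^d$, for a fraction
$\gtrsim z$ of the times $t_i$. Hence $\|h^\circ\|_T^2\gtrsim z^{d+3}$, and
\[
 z\lesssim\|h^\circ\|_T^\gamma\lesssim\big(\eps\|h\|_W/\sqrt k\big)^\gamma .
\]
This is \eqref{B}. We conclude by Theorem \ref{thm:general} and \eqref{eq:twosided}.
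\end{proof}

\section{Applications to PDEs}\label{sec:pde}

The two stability estimates below are proved in \S\ref{sec:pdeproofs}. In this
section $\mathcal Z=\Omega$, $\kappa=1$, $\alpha>4+d/2$, and the prior is $\Pi_m$.
(The examples in \cite{J} use the scaling for $\kappa=0$.) Put
\[
 \eps_m=m^{-(\alpha+1)/(2\alpha+2+d)},\qquad\zeta_m=k_m^{-\alpha/d}=m^{-\alpha/(2\alpha+2+d)} .
\]
We call a rate \emph{optimal} if it is attained uniformly over some $\HH$-ball
around $\theta_0$ and, when $\epsilon\sim N(0,\Gamma)$, no estimator has a faster
rate uniformly over any such ball.

\subsection{Heterogeneous reaction-diffusion equation}

Let $d\le3$, and let $f\in C_c^\infty(\R)$, $\varphi\in H^4$ and $D_{\min}>0$ be
known. Let $\G(\theta)=u_\theta$ solve
\[
 \partial_tu-\nabla\cdot(D_\theta\nabla u)=f(u),\qquad u(0)=\varphi,\qquad
 D_\theta=D_{\min}+e^\theta .
\]
Take $\RR=H^4$ and $\HH=H^\alpha$. By Propositions 3.1 and E.4 of \cite{J}, uniformly
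over balls of $\RR$,
\begin{equation}\label{eq:reg}
 \|u_\theta\|_{L^\infty_tH^4}+\|\partial_tu_\theta\|_{L^\infty_tH^2}
 +\|\partial_tu_\theta\|_{L^2_tH^3}+\|\partial_t^2u_\theta\|_{L^2(Q)}\lesssim1 .
\end{equation}
In particular $u_\theta$ is Lipschitz on $Q$. Its spatial mean is not known, but we
will see that it is controlled by the rest of the solution.

\begin{condition}\label{con:span}
For every $x\in\Omega$, the vectors $\nabla u_{\theta_0}(t,x)$, $0\le t\le1$, span $\R^d$.
\end{condition}

For $d=1$ this is Condition 3.5 of \cite{J}. For $d\le3$ it holds, for example, if
$f=0$, $\theta_0$ is constant and
$\varphi=\sum_{p=1}^d[\cos(2\pi(4p-3)x_p)+\sin(2\pi(4p-1)x_p)]$. Indeed the $2d$ modes
decay at distinct rates, and the derivatives of the two modes in $x_p$ have no
common zero.

\begin{proposition}\label{prop:rd}
Let $\theta,\vartheta\in B_\RR(M)$ and $h=u_\theta-u_\vartheta$. Then
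\[
 \sup_t\|h(t)\|_{L^2}\lesssim\|\theta-\vartheta\|_{-1},\qquad
 \|h\|_{L^2(Q)}\lesssim\|h^\circ\|_{L^2(Q)} .
\]
Under Condition \ref{con:span}, for $\vartheta$ in an $\HH$-neighbourhood of
$\theta_0$ and $T\ge T_0(M)$,
\[
 \|\theta-\vartheta\|_{-1}\lesssim\min\big(\|h\|_{L^2(Q)},\|h^\circ\|_T\big).
\]
\end{proposition}

\begin{theorem}\label{thm:rd}
Let $\theta_0\in H^\alpha$ and assume Condition \ref{con:eff}.
\begin{enumerate}[label=(\roman*)]
\item If $T\gtrsim\eps_m^{-1/2}$, the posterior concentrates on
$\{\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le C\eps_m\}$.
\item If Condition \ref{con:span} holds and $T\to\infty$, however slowly, the
posterior concentrates on
\[
 \big\{\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le C\eps_m,\quad
 \|D_\theta-D_{\theta_0}\|_{L^2}\le C\zeta_m\big\}.
\]
Both rates are optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:eff} applies by \eqref{eq:reg} and Proposition \ref{prop:rd}, and
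gives $\|h_\theta^\circ\|_T\le C\eps_m$. For (i), apply Lemma \ref{lem:sampling} with
$r=2$ to $h^\circ_\theta$ and use $\|h_\theta\|_{L^2(Q)}\lesssim\|h_\theta^\circ\|_{L^2(Q)}$.
For (ii), Proposition \ref{prop:rd} gives
$\|h_\theta\|_{L^2(Q)}\lesssim\|\theta-\theta_0\|_{-1}\lesssim\eps_m$, and then Lemma
\ref{lem:upgrade} gives $\|\theta-\theta_0\|_{L^2}\lesssim\zeta_m$. On balls of $\RR$ we
have $\|D_\theta-D_\vartheta\|_{L^2}\asymp\|\theta-\vartheta\|_{L^2}$. All constants are
locally uniform in $\theta_0$, and Proposition \ref{prop:fano} gives the lower bounds.
\end{proof}

\subsection{2D Navier--Stokes equations with unknown viscosity}

Let $d=2$, and let $H^r_\diamond$ be the divergence-free, mean-zero vector fields in
$H^r(\T^2)^2$. Let $A$ be the Stokes operator and $B(u,w)$ the Leray projection of
$(u\cdot\nabla)w$. Let $f\in H^3_\diamond$ and $\nu_{\min}>0$ be known. For
$\theta=(\beta,\varphi)$, with $\beta\in\R$ viewed as a constant function, let
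$\G(\theta)=u_\theta$ solve
\[
 \partial_tu+\nu Au+B(u,u)=f,\qquad u(0)=\varphi,\qquad\nu=\nu_{\min}+e^\beta .
\]
Take $\RR=\R\times H^4_\diamond$ and $\HH=\R\times H^\alpha_\diamond$. On balls of $\RR$,
$u_\theta$ is bounded in $H^{5,5/2}\subset L^\infty_tH^4$
\cite[Proposition 3.11]{J}. The equation then bounds $\partial_tu_\theta$ in
$L^\infty_tH^2$, so $u_\theta$ is Lipschitz on $Q$. The means are known. Let $\pi_T$
be the projection onto the eigenspaces of $A$ with eigenvalue at most $T$.

\begin{proposition}\label{prop:ns}
Let $\theta,\theta_1\in B_\RR(M)$, $h=u_\theta-u_{\theta_1}$ and
$\Delta=|\nu-\nu_1|+\|\varphi-\varphi_1\|_{-1}$. Then
$\|h\|_T+\|h\|_{L^2(Q)}\lesssim\Delta$. If $(\varphi_0,f)\ne(0,0)$, then for $\theta_1$ in
an $\HH$-neighbourhood of $\theta_0$ and $T\ge T_0(M)$,
\[
 \Delta\lesssim\|h\|_T+\|(1-\pi_T)(\varphi-\varphi_1)\|_{-1},\qquad
 \Delta\lesssim\|h\|_{L^2(Q)} .
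\]
\end{proposition}

\begin{theorem}\label{thm:ns}
Let $\theta_0\in\HH$ with $(\varphi_0,f)\ne(0,0)$. Assume Condition \ref{con:eff} and
$T\gtrsim m^{1/(\alpha+2)}$. Then the posterior concentrates on
\[
 \big\{|\nu-\nu_0|+\|u_\theta-u_{\theta_0}\|_{L^2(Q)}\le C\eps_m,\quad
 \|\varphi-\varphi_0\|_{L^2}\le C\zeta_m\big\}.
\]
The rates for $u$ and $\varphi$ are optimal.
\end{theorem}

\begin{proof}
Theorem \ref{thm:eff} and its proof give concentration on
$\{\theta\in\Theta^1(C):\|h_\theta\|_T\le C\eps_m\}$. On this set,
\[
 \|(1-\pi_T)(\varphi-\varphi_0)\|_{-1}\lesssim\eps_m+T^{-(\alpha+1)/2}\lesssim\eps_m .
\]
By Proposition \ref{prop:ns}, $\|h_\theta\|_{L^2(Q)}\lesssim\Delta\lesssim\eps_m$. Since
$\Delta\asymp\|\theta-\theta_0\|_{-1}$, Lemma \ref{lem:upgrade} gives the rate for
$\varphi$. The lower bounds follow from Proposition \ref{prop:fano}, with $(e_r)$ the
eigenfunctions of $A$.
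\end{proof}

\begin{remark}
The condition on $T$ is sharp up to a logarithm. If $f=0$, shear flows
$(w(t,x_2),0)$ solve the heat equation. Add to a shear flow $\varphi_0$ a shear mode of
eigenvalue $\lambda\asymp T\log m$ and amplitude $c\lambda^{-\alpha/2}$, with $\lambda$ so
large that $e^{-\nu_0\lambda t_1}\le1/m$. By \eqref{eq:twosided}, the two Gaussian data
laws have Kullback--Leibler divergence $O(1/m)$. So no estimator of $\varphi$ can beat
the rate $(T\log m)^{-\alpha/2}$.
\end{remark}

\appendix
\section{Technical Results}

The first lemma is contained in the proof of Theorem 2.2.2 in \cite{N}. We recall the
argument because we use it for two values of $\kappa'$.

\begin{lemma}\label{lem:prior}
Assume Condition \ref{con:prior}. Let $\kappa'\in\{0,\kappa\}$ with
$s'=\alpha+\kappa'>\ell/2$, and put $\delta=k^{-s'/\ell}$.
\begin{enumerate}[label=(\roman*),nosep]
\item For some $A_0,M_0$, we have
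$\Pi(\|\theta-\theta_0\|_{-\kappa'}\le\delta,\ \|\theta\|_\RR\le M_0)\ge e^{-A_0k}$.
\item For each $K$ there is an $M$ with $\Pi(\Theta^{\kappa'}(M)^c)\le e^{-Kk}$.
\item Every subset of $\Theta^{\kappa'}(M)$ contains a $4\delta$-net for
$\|\cdot\|_{-\kappa'}$ of size at most $e^{C_1(M)k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Sobolev embedding of $\HH$ shows that $B_\HH(1)$ has metric entropy
$O(u^{-\ell/s'})$ at scale $u$ in $\|\cdot\|_{-\kappa'}$. This gives (iii). By
\cite[Theorem 1.2]{LL}, the same entropy bound implies
$-\log\Pi'(\|\theta'\|_{-\kappa'}\le u)\lesssim u^{-2\ell/(2s'-\ell)}$ for $u\le1$. Taking
$u=\sqrt k\,\delta$ gives $\Pi(\|\theta\|_{-\kappa'}\le\delta)\ge e^{-Ck}$. By Fernique's
theorem, $\Pi(\|\theta\|_\RR>M)\le e^{-cM^2k}$ for large $M$. Hence the symmetric set
$\{\|\theta\|_{-\kappa'}\le\delta,\ \|\theta\|_\RR\le M\}$ has mass at least $e^{-Ck}/2$ for
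large $M$. By the Cameron--Martin theorem, shifting it by $\theta_0$ costs at most a factor
$e^{-k\|\theta_0\|_\HH^2/2}$, which proves (i). By Borell's isoperimetric inequality,
$\{\|\theta\|_{-\kappa'}\le\delta\}+B_\HH(M)$ has mass at least
$\Phi((M-\sqrt{2C})\sqrt k)$, where $\Phi$ is the normal distribution function. With
Fernique's bound this proves (ii). See \cite[Chapter 2]{GN} for these Gaussian inequalities.
\end{proof}

\begin{lemma}\label{lem:upgrade}
Let $\mathcal Z=\T^\ell$ and $\alpha>\ell/2$. In Theorem \ref{thm:general}, if the posterior
concentrates on $\{\|\theta-\theta_0\|_{-\kappa}\le C\eps\}$, then it concentrates on
$\{\|\theta-\theta_0\|_{L^2}\le Ck^{-\alpha/\ell}\}$.
\end{lemma}

\begin{proof}
Split $\theta-\theta_0$ at frequency $k^{1/\ell}$. The low part has $L^2$ norm
$\lesssim k^{\kappa/\ell}\eps=k^{-\alpha/\ell}$. On $\Theta^0(C)$, $\theta-\theta_0$ is the sum
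of a function of $L^2$ norm at most $k^{-\alpha/\ell}$ and a function bounded in $H^\alpha$.
So the high part also has norm $\lesssim k^{-\alpha/\ell}$.
\end{proof}

\begin{lemma}\label{lem:sampling}
For integers $T\ge r\ge1$ and $h\in H^r([0,1],L^2)$,
\[
 \|h\|_{L^2(Q)}\le C_r\big(\|h\|_T+T^{-r}\|\partial_t^rh\|_{L^2(Q)}\big).
\]
\end{lemma}

\begin{proof}
A polynomial of degree below $r$ with $r$ zeros vanishes. By Taylor's formula, it follows
that $\int_0^r|g|^2\le C_r(\sum_{i=1}^r|g(i-\frac12)|^2+\int_0^r|g^{(r)}|^2)$ for scalar $g$.
Rescale by $1/T$, and sum over all blocks of $r$ consecutive cells of the time grid. Apply
the result to each coefficient of $h$ in an orthonormal basis of $L^2(\Omega,V)$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:fano}
In Theorem \ref{thm:eff}, let $\epsilon\sim N(0,\Gamma)$, $\mathcal Z=\T^\ell$ and
$\HH\hookrightarrow\RR$. Suppose that $\HH$ contains trigonometric modes $(e_r)$ of frequency
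$\asymp r^{1/\ell}$, orthonormal in $L^2$, on whose span the $\HH$ and $H^\alpha$ norms are
equivalent. For each $\varrho>0$ there is a $c>0$ such that, for $\kappa'\in\{0,\kappa\}$ and
large $N$,
\[
 \inf_{\hat\theta}\sup_{\|\theta-\theta_0\|_\HH\le\varrho}
 \Prob_\theta\big(\|\hat\theta-\theta\|_{-\kappa'}\ge c\,k^{-(\alpha+\kappa')/\ell}\big)\ge\tfrac12 .
\]
The same bound holds for any other metric that dominates a multiple of $\|\cdot\|_{-\kappa'}$
on this ball. In particular, $\eps_m$ is a lower bound for estimating $\G(\theta)$ in $L^2(Q)$
if $\|\G(\theta)-\G(\vartheta)\|_{L^2(Q)}\gtrsim\|\theta-\vartheta\|_{-\kappa}$ there.
\end{proposition}

\begin{proof}
Let $J=\lceil k\rceil$ and
$\theta_\omega=\theta_0+c_1k^{-\alpha/\ell-1/2}\sum_{J<r\le2J}\omega_re_r$, where
$\omega_r\in\{0,1\}$. These lie in the ball if $c_1$ is small. The Varshamov--Gilbert lemma
gives $2^{J/8}$ vectors $\omega$ at mutual Hamming distance at least $J/8$. The corresponding
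parameters are separated by a multiple of $c_1k^{-(\alpha+\kappa')/\ell}$ in
$\|\cdot\|_{-\kappa'}$. By \eqref{eq:twosided}, their Kullback--Leibler divergences are
\[
 \tfrac12\|\G(\theta_\omega)-\G(\theta_{\omega'})\|_P^2\lesssim c_1^2m\eps_m^2=c_1^2k .
\]
For small $c_1$, Fano's inequality \cite[Chapter 2]{Tsy} gives the claim.
\end{proof}

\section{Proofs}

\subsection{Proofs for \S\ref{sec:intro}}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We make the likelihood near $\theta_0$ so sharply peaked that the prior gives the peak very
little mass. Far from $\theta_0$ we place functions that the design does not detect. Write
$k=k_N$ and $\eps=\eps_N$.

\emph{Step 1: a precisely measured direction.} We find a continuous function $g$ on $Q$, even
in $x_1$, and a subsequence along which $\|g\|_T\to1$, $\omega:=\|g\|_P^2/N\to\infty$, and
\begin{equation}\label{eq:S}
 S:=|\bg|_P^2\ge N\omega/2\quad\text{with probability at least }1/12 .
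\end{equation}
If (a) fails, take $g=\sqrt2\cos2\pi x_1$. The entries of $\bg$ are independent, with mean $0$,
variance $1$ and fourth moment $3/2$. Hence $\E S=\tr P$ and
$\E S^2\le(\tr P)^2+2\tr P^2\le3(\tr P)^2$, and \eqref{eq:S} follows from the Paley--Zygmund
inequality.

If (b) fails, the seminorms $N^{-1/2}\|\cdot\|_P$ on $C[0,1]$ are not uniformly bounded. By the
Banach--Steinhaus theorem they are unbounded at a single $g=g(t)$, and then $S=N\omega$ is
deterministic. Along a further subsequence, $T$ is constant or tends to infinity. Then
$\|g\|_T$ has a positive limit, which we normalise to $1$.

\emph{Step 2: the forward map.} Choose $N_1<N_2<\cdots$ in the subsequence such that, at $N=N_q$,
\begin{equation}\label{eq:choice}
 \|g\|_T\ge\tfrac34,\qquad\sqrt\omega\ge8q^3,\qquad e\,4^{\alpha/\ell}\omega^{-1/2}\le e^{-2q^3}.
\end{equation}
Let $\psi_q$, $q\ge1$, be smooth odd functions of $x_1$ with $\|\psi_q\|_{L^2}=1$ and disjoint
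supports of measure at most $N_q^{-2}$. Let $(\chi_q)_{q\ge0}$ be the piecewise linear partition
of unity on $\R$ with $\chi_0=1$ on $(-\infty,1]$ and $\chi_q=1$ on $[2q,2q+1]$ for $q\ge1$. With
$\xi=\langle\theta,e_1\rangle$ and $\rho=\min(\|\theta\|_{L^2},1)$, set
\[
 \G(\theta)=\chi_0(\xi)\,\rho\,g+\sum_{q\ge1}\chi_q(\xi)\,\psi_q .
\]
Only finitely many terms are non-zero on a ball of $L^2$, so Condition \ref{con:forward} holds.
Also $\G(\theta_0)=0$. If $\xi\ge1$, then $\rho=1$, and $\G(\theta)$ is a convex combination of
two orthogonal functions of norm at least $3/4$. Its norm $\|\G(\theta)\|_T$ then exceeds $1/2$.
Thus $\G(\theta)=\rho g$ on $\mathcal N=\{\|h_\theta\|_T\le1/2\}$.

\emph{Step 3: the numerator.} Let $N=N_q$. Given a design satisfying \eqref{eq:S},
$z=\langle\epsilon,P\bg\rangle/\sqrt S$ is standard normal. On $\mathcal N$,
\[
 \Lambda_\theta=\exp\big(\rho\sqrt S\,z-\rho^2S/2\big)\le\exp\big(z^2-\rho^2S/4\big).
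\]
Splitting according to whether $\rho\le\eps\omega^{-1/4}$ gives
\[
 \int_{\mathcal N}\Lambda_\theta\,d\Pi_N\le
 e^{z^2}\Big(\Pi_N\big(\|\theta\|_{L^2}\le\eps\omega^{-1/4}\big)+e^{-k\sqrt\omega/8}\Big).
\]
Let $J=\lceil k\rceil\le2k$. Under the prior,
$\|\theta\|_{L^2}^2\ge k^{-1}J^{-2\alpha/\ell}\sum_{r\le J}z_r^2$. So the event in the last display
forces $\sum_{r\le J}z_r^2\le xJ$, where $x=4^{\alpha/\ell}\omega^{-1/2}$. By Chernoff's bound this
has probability at most $(ex)^{J/2}$. By \eqref{eq:choice},
$\int_{\mathcal N}\Lambda_\theta\,d\Pi_N\le2\exp(z^2-q^3k)$.

\emph{Step 4: the denominator.} With probability at least $1-1/N_q$, no design point lies in the
support of $\psi_q$. Then $\Lambda_\theta=1$ whenever $\xi\in[2q,2q+1]$. As $\xi\sim N(0,1/k)$ under
the prior,
\[
 \int\Lambda_\theta\,d\Pi_N\ge(2\pi)^{-1/2}e^{-(2q+1)^2k/2}.
\]
For large $q$ we conclude that $\Pi_N(\mathcal N|D_N)\le e^{-k}$ when this event, \eqref{eq:S} and
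$z^2\le k$ all hold. This has probability at least $1/12-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Choose disjoint sets $E_r\subset\Omega$ with $|E_r|=\frac12r^{-2s/\ell-1}$; these measures sum to less
than $1$. Let $\psi_r$ equal $1$ on one half of $E_r$, $-1$ on the other half, and $0$ elsewhere. With
$\chi(x)=\max(-1,\min(x,1))$, put
\[
 \G(\theta)=\sum_r\chi\big(r^{\alpha/\ell+1/2}\langle\theta,e_r\rangle\big)\psi_r .
\]
Then $|\G(\theta)|\le1$ and
$\|\G(\theta)-\G(\vartheta)\|_{L^2}^2\le\sum_rr^{-2\kappa/\ell}\langle\theta-\vartheta,e_r\rangle^2$, so
Condition \ref{con:forward} holds.

Let $J=\lceil k_N\rceil$, and draw $\theta=\sum_{J<r\le2J}\omega_rr^{-\alpha/\ell-1/2}e_r$ with independent
uniform signs $\omega_r$. Then $\|\theta\|_\HH\le1$ and $\G(\theta)=\sum\omega_r\psi_r$. For each $r>J$ we have
$N|E_r|\le1/2$, so with probability at least $1/2$ no design point lies in $E_r$. On that event the data are
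independent of $\omega_r$. Every estimator therefore has Bayes risk at least $\Sigma/2$ for squared $L^2$ loss,
where $\Sigma=\sum_{J<r\le2J}|E_r|\asymp\eps_N^2$. Projecting $\hat u$ onto the convex hull of the functions
$\sum\omega_r\psi_r$ does not increase the loss, and makes it at most $4\Sigma$. Hence the loss is at least
$\Sigma/4$ with probability at least $1/16$.
\end{proof}

\subsection{Proofs for \S\ref{sec:pde}}\label{sec:pdeproofs}

We use repeatedly that, for $d\le3$, multiplication by a function in $H^2$ is bounded on $H^r$ for $|r|\le2$.

\begin{proof}[Proof of Proposition \ref{prop:rd}]
Let $q=D_\theta-D_\vartheta=(\theta-\vartheta)\int_0^1e^{\vartheta+r(\theta-\vartheta)}dr$. The integral and its
reciprocal are bounded in $H^2$, so $\|q\|_{-1}\asymp\|\theta-\vartheta\|_{-1}$. With
$\mathcal L=\nabla\cdot(D_\theta\nabla)$,
\begin{equation}\label{eq:hrd}
 \partial_th-\mathcal Lh-ah=\nabla\cdot(q\nabla u_\vartheta),\qquad h(0)=0,
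\end{equation}
for a function $a$ with $|a|\le\|f'\|_\infty$.

\emph{Forward estimates.} Integrating \eqref{eq:hrd} over $\Omega$ gives
$|\bar h'|\le\|f'\|_\infty(|\bar h|+\|h^\circ\|_{L^2})$. By Gr\"onwall's inequality,
$\|h\|_{L^2(Q)}\lesssim\|h^\circ\|_{L^2(Q)}$.

By elliptic regularity and duality, $(1-\mathcal L)^{-1}$ maps $H^{-2}$ boundedly to $L^2$. By \eqref{eq:reg},
the function $v=(1-\mathcal L)^{-1}\nabla\cdot(q\nabla u_\vartheta)$ thus satisfies
\[
 \sup_t\|v(t)\|_{L^2}+\|\partial_tv\|_{L^2(Q)}\lesssim\|q\|_{-1}.
\]
The difference $w=h-v$ solves $\partial_tw-\mathcal Lw=F:=aw+(1+a)v-\partial_tv$ with $w(0)=-v(0)$. Testing with
$w$ bounds $\sup_t\|w(t)\|_{L^2}$, $\|\nabla w\|_{L^2(Q)}$ and hence $\|F\|_{L^2(Q)}$ by a multiple of
$\|q\|_{-1}$. Testing with $t\,\partial_tw$ gives
$\int_0^1t\|\partial_tw\|_{L^2}^2\,dt\le\int_QD_\theta|\nabla w|^2+\|F\|_{L^2(Q)}^2$. Altogether,
\begin{equation}\label{eq:fwd}
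 \sup_t\|h(t)\|_{L^2}^2+\int_0^1t\|\partial_th\|_{L^2}^2\,dt\lesssim\|q\|_{-1}^2 .
\end{equation}

\emph{Backward estimate.} First let $\vartheta=\theta_0$. For $\chi\in C_c^\infty(0,1)$ put
$u_\chi=\int\chi(t)u_\vartheta(t)\,dt\in H^4$. Multiply \eqref{eq:hrd} by $\chi$ and integrate by parts in time.
Since $\mathcal L$ is bounded from $L^2$ to $H^{-2}$,
\begin{equation}\label{eq:avg}
 \|\nabla\cdot(q\nabla u_\chi)\|_{H^{-2}}\le C_\chi\|h\|_{L^2(Q)} .
\end{equation}
By Condition \ref{con:span}, the vectors $\nabla u_\chi(x)$ span $\R^d$ at each $x$ as $\chi$ varies. By
compactness, finitely many fields $b_r=\nabla u_{\chi_r}\in H^3$ suffice for all $x$. So the matrix field
$\mathsf S=\sum_rb_rb_r^\top$ is positive definite, and $\mathsf S^{-1}\in H^3$. For $p\in H^{-1}$ put
$F_rp=\nabla\cdot(pb_r)$. Then
\[
 \nabla p=\mathsf S^{-1}\sum_rb_rF_rp-p\,\mathsf c,\qquad
 \mathsf c=\mathsf S^{-1}\sum_rb_r\,\nabla\cdot b_r\in H^2 ,
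\]
and therefore $\|p\|_{H^{-1}}\lesssim\sum_r\|F_rp\|_{H^{-2}}+\|p\|_{H^{-2}}$.

Suppose that all $F_rp$ vanish. Then $\nabla p=-p\,\mathsf c$, and bootstrapping gives $p\in H^3\subset C^1$.
Solving this equation along line segments shows that $p$ is either identically zero or nowhere zero. The second
case is impossible, since $\int p\tr\mathsf S=-\sum_r\int u_{\chi_r}F_rp=0$. As the embedding
$H^{-1}\subset H^{-2}$ is compact, the usual contradiction argument removes the lower order term:
\begin{equation}\label{eq:ell}
 \|p\|_{H^{-1}}\lesssim\sum_r\|F_rp\|_{H^{-2}} .
\end{equation}
This inequality survives small $H^2$ perturbations of the $b_r$. By interpolation between \eqref{eq:fwd} and
\eqref{eq:reg}, the map $\vartheta\mapsto u_\vartheta$ is continuous from $\HH$ to $L^\infty_tH^3$. So
\eqref{eq:ell} holds uniformly for $\vartheta$ near $\theta_0$. With \eqref{eq:avg}, it gives
$\|q\|_{-1}\lesssim\|h\|_{L^2(Q)}\lesssim\|h^\circ\|_{L^2(Q)}$.

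\emph{Discrete times.} Let $I_i=[(i-1)/T,i/T]$. For $i\ge2$ and $t\in I_i$,
\[
 \|h(t)-h(t_i)\|_{L^2}^2\le\frac1T\int_{I_i}\|\partial_th\|_{L^2}^2\le\int_{I_i}t'\|\partial_th(t')\|_{L^2}^2\,dt' .
\]
On $I_1$ we use the supremum in \eqref{eq:fwd}. Summing over the cells gives
$\|h^\circ\|_{L^2(Q)}^2\le2\|h^\circ\|_T^2+CT^{-1}\|q\|_{-1}^2$. For large $T$ the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ns}]
Write $|w|_r=\|A^{r/2}w\|_{L^2}$, $\mu=\nu-\nu_1$, $\xi=\varphi-\varphi_1$, $u=u_\theta$ and $u_1=u_{\theta_1}$. Then
\begin{equation}\label{eq:hns}
 \partial_th+\nu Ah=F:=-\mu Au_1-B(h,u)-B(u_1,h),\qquad h(0)=\xi .
\end{equation}
Writing $B$ in divergence form shows that $|F|_{r-1}\lesssim|\mu|+|h|_r$ for $r=-1,0$. Testing with $A^rh$ gives,
for these $r$,
\begin{equation}\label{eq:energy}
 \frac d{dt}|h|_r^2+\nu|h|_{r+1}^2\lesssim\mu^2+|h|_r^2,\qquad
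 -\frac d{dt}|h|_{-1}^2\lesssim\mu^2+|h|_0^2 .
\end{equation}

\emph{Forward estimates.} Gr\"onwall's inequality with $r=-1$ gives $\|h\|_{L^2(Q)}\lesssim\Delta$. With $r=0$ it gives
\begin{equation}\label{eq:mono}
 |h(t)|_0^2\lesssim|h(t')|_0^2+(t-t')\mu^2\qquad(t'\le t).
\end{equation}
Take $t=t_i$, average over $t'\in[t_i-1/(2T),t_i]$, and sum over $i$. This gives $\|h\|_T\lesssim\Delta$.

\emph{The viscosity.} Taking $t'=t_i$ in \eqref{eq:mono} instead gives
\begin{equation}\label{eq:late}
 \int_{t_1}^1|h|_0^2\,dt\lesssim\|h\|_T^2+\mu^2/T .
\end{equation}
Since $(\varphi_0,f)\ne(0,0)$, the solution $u_{\theta_0}$ is not identically zero. So there are
$\chi\in C_c^\infty(0,1)$ and an eigenfunction $e$ of $A$ with $\int\chi\langle Au_{\theta_0},e\rangle\,dt\ne0$. By
the forward estimate, this integral stays away from zero when $\theta_0$ is replaced by a nearby $\theta_1$. Test
\eqref{eq:hns} with $\chi(t)e(x)$, and move all derivatives off $h$. If $T$ is so large that $\chi$ vanishes on
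$[0,t_1]$, we obtain $\mu^2\lesssim\int_{t_1}^1|h|_0^2\,dt$. By \eqref{eq:late}, for $T$ large,
\[
 \mu^2+\int_{t_1}^1|h|_0^2\,dt\lesssim\|h\|_T^2 .
\]

\emph{The initial condition.} As in \cite{KN}, integrate the second inequality of \eqref{eq:energy} from $t_1$ to
$t$, and average over $t\in[1/2,1]$. This gives $|h(t_1)|_{-1}\lesssim\|h\|_T$. Duhamel's formula on the range of
$\pi_T$ reads
\[
 \pi_T\xi=e^{\nu t_1A}\pi_Th(t_1)-\int_0^{t_1}e^{\nu tA}\pi_TF(t)\,dt .
\]
Here $\|e^{\nu tA}\pi_T\|\le e^{\nu/2}$ for $t\le t_1=1/(2T)$. By the Cauchy--Schwarz inequality and the forward
estimate,
\[
 \int_0^{t_1}|F|_{-1}\,dt\lesssim\int_0^{t_1}(|\mu|+|h|_0)\,dt\lesssim T^{-1/2}\Delta .
\]
Hence $\Delta\lesssim\|h\|_T+T^{-1/2}\Delta+|(1-\pi_T)\xi|_{-1}$, and the middle term is absorbed for large $T$.
Letting $T\to\infty$ with $\theta$ and $\theta_1$ fixed gives $\Delta\lesssim\|h\|_{L^2(Q)}$.
\end{proof}

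\end{document}
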